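# The heterogeneity transition of random K-XORSAT: existence for every K ≥ 3, exactness of the cavity threshold, and its large-K location

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhou and Wang predicted by the cavity method that the solution space of random $K$-XORSAT becomes heterogeneous before it clusters. The entropy $s(q)$ of solution pairs should lose concavity, and the overlap of two coupled solutions should jump as a function of the coupling field. We prove both statements for every $K\ge3$. We also prove that the cavity criterion for the threshold $\alpha_{cm}$ is exact: the overlap jumps if and only if the replica-symmetric recursion has several fixed points at some field. For large $K$ we show that $K\alpha_{cm}\to\min_{y>0}\cosh^2(y)/y\approx2.2334$, a factor of order $\ln K$ below the clustering threshold. For the corresponding spin glass, at densities below the satisfiability threshold, the jump appears strictly above the dynamical transition temperature.

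## 1. Introduction

Two thresholds of the random $K$-XORSAT problem are well understood. At the constraint density $\alpha_d(K)$ the solutions split into distant clusters, and at $\alpha_s(K)$ they disappear. Both were located by statistical physics methods [3, 4] and later established rigorously [5, 6].

Zhou [2] and Zhou and Wang [1] proposed a third threshold $\alpha_{cm}<\alpha_d$, at which the pair entropy $s(q)$ ceases to be concave. Solving the replica-symmetric (RS) cavity equations numerically, they found $\alpha_{cm}(3)\approx0.618$ and $\alpha_{cm}(4)\approx0.504$. Several questions remained. Does the transition really occur? As noted in [1], non-concavity of the annealed entropy does not prove it. Is the RS threshold correct, given that [1] finds replica symmetry breaking at intermediate overlaps? How does the threshold depend on $K$? Does the transition persist at positive temperature, as conjectured in [1, 2]?

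In this paper we address these four questions with proofs. The main new tool is an order on distributions of cavity messages, generated by the functions $z/(1+rz)$. The cavity recursion preserves this order, and its strict form is stable under weak perturbations. As a result, a continuous branch of fixed points excludes every other fixed point.

First-order transitions of coupled replicas were studied in mean-field glasses by Franz and Parisi [7]. In coding theory $s(q)$ is the typical weight distribution of a low-density parity-check code. It has been studied by the cavity method [8] and through its annealed version [9]. For the erasure channel, the Maxwell construction [10] relates multiple fixed points to jumps. Barbier, Chan and Macris [11] used Griffiths inequalities to prove overlap concentration in diluted ferromagnets with an added Poisson perturbation. Appendix A builds on their idea but needs no such perturbation. Our comparison argument adapts the sliding method [12]. Yu and Polyanskiy [13] used a related argument, with a different order, for pairwise Ising models. We know of no earlier proof of the theorems below.

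Section 2 treats the solution space and section 3 treats positive temperature. Section 4 lists what remains open. The random $K$-SAT problem, also studied in [1], is not considered here.

## 2. The random K-XORSAT problem

There are $N$ spins $\sigma_i=\pm1$ and $M=\lfloor\alpha N\rfloor$ independent constraints $\prod_{i\in\partial a}\sigma_i=J_a$. Each $\partial a$ is a uniform $K$-subset, $K\ge3$, and each $J_a$ is a uniform sign. We write $G$ for the list of subsets and $c=K\alpha$ for the mean degree. "Whp" means with probability tending to one as $N\to\infty$.

The clustering threshold is given by [3–5]
$$K\alpha_d(K)=\min_{0<u<1}\frac{-\ln(1-u)}{u^{K-1}}.\tag{1}$$
The right side increases with $K$ and is asymptotic to $\ln K$. Numerically, $\alpha_d(3)=0.818$, $\alpha_d(4)=0.772$ and $5\alpha_d(5)=3.509$.

There is a threshold $\alpha_s(K)\in(\alpha_d(K),1)$ below which the system is satisfiable whp [6]. **We assume $\alpha<\alpha_s(K)$ throughout.** Given $G$, the probability of satisfiability is $2^{\mathrm{rank}-M}$. Hence the constraints are whp linearly independent over $\mathbb F_2$.

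### 2.1. Coupled solutions and the heterogeneity transition

For two configurations put $\tau_i=\sigma_i^1\sigma_i^2$ and $\tau_A=\prod_{i\in A}\tau_i$. Their overlap is $\bar\tau=N^{-1}\sum_i\tau_i$. For $0<\theta\le1$ and a coupling field $x\ge0$, define
$$e^{Ns(q)}=\sum_{\tau:\,\bar\tau=q}\ \prod_a(1+\theta\tau_{\partial a}),\qquad W_G(x)=\sum_qe^{N(s(q)+xq)}.\tag{2}$$
The solutions form a coset of a linear space. So for $\theta=1$, $s(q)$ is the solution-pair entropy of [1] up to an additive constant. Values $\theta<1$ will describe positive temperature.

Let $\langle\cdot\rangle$ be the Gibbs average for $W_G(x)$, and set
$$m_i=\langle\tau_i\rangle,\quad \phi_G=N^{-1}\ln W_G,\quad \Phi_N=\mathbb E\phi_G,\quad q_N(x)=\Phi_N'(x)=\mathbb E\langle\bar\tau\rangle .$$
The functions $q_N$ are nondecreasing, so they have subsequences that converge pointwise on $(0,\infty)$. We call such limits *limit curves*. We use two notions of heterogeneity.

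- The overlap **jumps** if every limit curve has a discontinuity in $(0,\infty)$. We let $\alpha_{cm}(K)$ be the infimum of the densities at which this happens for $\theta=1$.
- The entropy has a **barrier** if there are $q_0\in(0,1)$ and $\eta>0$ such that whp, for all $x\ge0$ simultaneously, the event $|\bar\tau-q_0|\le\eta$ has Gibbs probability at most $e^{-\eta N}$.

Lemma 2 shows that a barrier implies both a jump and non-concavity of $s$.

To write the cavity recursion, use the variable $z=(1-m)/(1+m)$. Multiplication of magnetizations then becomes $z\oplus z'=(z+z')/(1+zz')$. Put $\lambda=e^{-2x}$ and $\kappa=(1-\theta)/(1+\theta)$. For a law $\mu$ on $[0,1]$, let $T_\lambda\mu$ be the law of
$$\lambda\prod_{b=1}^{d}\bigl(\kappa\oplus z_{b,1}\oplus\dots\oplus z_{b,K-1}\bigr),\tag{3}$$
where $d\sim\mathrm{Poisson}(c)$ and the $z_{b,j}\sim\mu$ are all independent. For $\theta=1$ this is the RS recursion of [1], with $p^+=1/(1+z)$. The overlap it predicts is $Q(\mu)=\int\frac{1-z}{1+z}\,d\mu$.

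**Theorem 1 (the cavity criterion is exact).** *Let $K\ge3$ and $0<\theta\le1$. If $T_\lambda$ has exactly one fixed point for every $x>0$, then $q_N(x)$ converges to the value of $Q$ at that fixed point, and the limit is continuous on $(0,\infty)$. Otherwise the overlap jumps.*

**Theorem 2 (heterogeneity precedes clustering).** *Let $\theta=1$, and put*
$$\alpha_+(3)=0.79,\qquad\alpha_+(4)=0.76,\qquad\alpha_+(K)=\frac{13}{4K}\quad(K\ge5).$$
*Then $\alpha_+(K)<\alpha_d(K)$, and the entropy has a barrier for every $\alpha\in[\alpha_+(K),\alpha_s(K))$.*

**Theorem 3 (location).** *Let $\theta=1$. The overlap does not jump for $\alpha\le1/K$. Moreover, let*
$$c_*=\min_{y>0}\frac{\cosh^2y}{y}\approx2.2334 .$$
*For every $\varepsilon>0$ and all large $K$, the overlap does not jump for $K\alpha\le c_*-\varepsilon$, and the entropy has a barrier for $K\alpha\ge c_*+\varepsilon$.*

The proofs use three standard facts.

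**(F1)** The Griffiths–Kelly–Sherman inequalities [14] give $\langle\tau_A\rangle\ge0$ and $\langle\tau_A\tau_B\rangle\ge\langle\tau_A\rangle\langle\tau_B\rangle$. The case $\theta=1$ follows by continuity. Thus $m_i\ge\tanh x$, and $m_i$ is nondecreasing in $x$, in $\theta$ and in the set of constraints. Adding a constraint $a$ multiplies $W_G$ by $1+\theta\langle\tau_{\partial a}\rangle\in[1,2]$.

**(F2)** The function $\phi_G$ is convex and 1-Lipschitz. By (F1) and the bounded differences inequality, $\phi_G-\Phi_N\to0$ in probability, uniformly on compact subsets of $[0,\infty)$.

**(F3)** Suppose a sequence $\phi_G$ converges near $x$ to a function differentiable at $x$. Then, by Chernoff's bound, $\bar\tau$ converges in Gibbs probability to that derivative.

**Lemma 1.** $\lim_{x\downarrow0}\limsup_Nq_N(x)=0$, *uniformly in $\theta$.*

*Proof.* By (F1) we may take $\theta=1$. Fix $\alpha'\in(\alpha,\alpha_s)$ and add random constraints until the density is $\alpha'$. We have $\langle\tau_{\partial a}\rangle\ge\prod_{i\in\partial a}m_i$, and $\ln(1+t)\ge t\ln2$ on $[0,1]$. By monotonicity and Jensen's inequality, each addition raises $\mathbb E\ln W$ by at least $q_N(x)^K\ln2-O(1/N)$.

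At density $\alpha$ we have $\Phi_N(x)\ge\ln2$. At density $\alpha'$, linear independence gives $W_G(0)=2^N$ whp, so $\Phi_N(x)\le\ln2+x+o(1)$. Hence $(\alpha'-\alpha)\,q_N(x)^K\ln2\le x+o(1)$. ∎

### 2.2. Annealed bound and non-concavity of s(q)

Put
$$H(q)=-\tfrac{1+q}2\ln\tfrac{1+q}2-\tfrac{1-q}2\ln\tfrac{1-q}2,\qquad U(q)=H(q)+\alpha\ln(1+q^K).$$
The annealed entropy $U$ bounds $s$ only from above. To prove non-concavity we combine it with lower bounds on the quenched free energy.

**Lemma 2.** *Suppose that for some $q_0\in(0,1)$ and $\gamma>0$,*
$$\liminf_N\Phi_N(x)\ge U(q_0)+xq_0+\gamma\qquad\text{for all }x\ge0.\tag{4}$$
*Then there is a barrier at $q_0$. Any barrier implies that the overlap jumps. It also implies that whp there are $q_-<q_0-\eta$ and $q_+>q_0+\eta$ such that, on $[q_0-\eta,q_0+\eta]$, $s$ lies at least $\eta/2$ below its chord from $q_-$ to $q_+$.*

*Proof.* For $q\ge0$,
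$$\mathbb Ee^{Ns(q)}=\binom N{(1+q)N/2}\bigl(1+\theta q^K+O(1/N)\bigr)^M .$$
By Markov's inequality, whp $s(q)\le U(q)+o(1)$ for all $q\ge0$. Take $\eta<\min\{q_0,(1-q_0)/2\}$. The window $|\bar\tau-q_0|\le\eta$ then has Gibbs probability at most
$$\exp\Bigl(N\Bigl[\max_{|q-q_0|\le\eta}\bigl(U(q)+xq\bigr)-\phi_G(x)+o(1)\Bigr]\Bigr).$$
Since $U\le2\ln2$ and $\phi_G(x)\ge x$, the bracket is below $-1$ for $x$ above a constant $X(q_0)$. On $[0,X]$, (4) and (F2) make it less than $-\gamma/2$ when $\eta$ is small. This gives the barrier.

Now assume a barrier. Every limit curve tends to $0$ as $x\downarrow0$ and to $1$ as $x\to\infty$. A continuous one would take the value $q_0$, and (F3) would contradict the barrier. So the overlap jumps.

At zero field, the Gibbs probability of $\bar\tau\ge q_0$ is at most $e^{N[\phi_G(x)-\phi_G(0)-xq_0]}$ for any $x>0$. Since $\Phi_N(x)-\Phi_N(0)\le xq_N(x)$, Lemma 1 and (F2) show that this probability tends to zero. So whp it equals $1/2$ at some field $x$. At that field there are overlaps $q_\pm$ on the two sides of the window, each with probability at least $1/(4N)$. Thus $s(q_\pm)+xq_\pm=\phi_G(x)-o(1)$, while $s(q)+xq\le\phi_G(x)-\eta$ inside the window. ∎

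*Proof of Theorem 2.* The inequality $\alpha_+<\alpha_d$ follows from (1) and the values listed after it. Dropping all constraints, or keeping only the configuration $\tau\equiv1$, gives
$$\phi_G(x)\ge\ln(2\cosh x)\ge H(q)+xq\quad\text{for all }q,\qquad\quad\phi_G(x)\ge x+\tfrac MN\ln2.\tag{5}$$

**The case $K\ge4$.** Put $\delta=1/K$ and $q_0=1-2\delta$. Average the two bounds in (5), taking $q=1-4\delta$ in the first. Condition (4) follows if $\alpha A>B$, where
$$A=\tfrac12\ln2-\ln(1+q_0^K),\qquad B=H(1-2\delta)-\tfrac12H(1-4\delta).$$
For $K=4$ we have $A>0.2859$ and $B<0.2158$, so $\alpha\ge0.76$ suffices. In general,
$$KB=\ln2+\sum_{n\ge1}\frac{(2^n-1)\delta^n}{n(n+1)},\qquad A\ge A_0(\delta):=\tfrac12\ln2-\ln(1+e^{-2-2\delta}).$$
The difference $\frac{13}4A_0-KB$ is concave in $\delta\in[0,1/4]$. It exceeds $0.713-0.694$ at $\delta=0$ and $0.869-0.864$ at $\delta=1/4$. It is therefore positive throughout, and $\alpha\ge13/(4K)$ suffices.

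**The case $K=3$.** Here we replace $\tau\equiv1$ by a large subspace. We first work at the density $\alpha_1=\frac{16}{27}\ln4\approx0.8215$.

Define messages by $f^0_{i\to a}=0$ and the following rule: $f^{\ell+1}_{i\to a}=1$ exactly when every constraint $b\ne a$ containing $i$ has a member $j\ne i$ with $f^\ell_{j\to b}=1$. These messages are nondecreasing in $\ell$. Let $F$ be the set of vertices $i$ for which *every* constraint $b$ containing $i$ has such a member. A constraint that meets $F$ receives at least two messages $f^{\ell+1}=1$.

The neighbourhoods in $G$ converge to Poisson trees. So $\mathbb P(f^\ell=0)\to u_\ell$, where $u_0=1$ and $u_{\ell+1}=1-e^{-3\alpha_1u_\ell^2}$. The sequence decreases to the largest fixed point. This is $3/4$, because $-\ln(1-u)/u^2$ increases on $[3/4,1)$ and equals $3\alpha_1$ at $3/4$. Letting $N\to\infty$ and then $\ell\to\infty$, we get $\mathbb E|F|/N\to1/4$. In the same limit the mean number $M_F$ of constraints meeting $F$ is at most
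$$\bigl[1-(\tfrac34)^3-3(\tfrac34)^2\tfrac14\bigr]\alpha_1N=\tfrac5{32}\alpha_1N .$$

The configurations with all $\tau_{\partial a}=1$ that equal $+1$ outside $F$ form a subspace of dimension at least $|F|-M_F$. On this subspace each $\tau_i$ has mean $0$ or $1$, so $\sum_i\tau_i$ has mean at least $N-|F|$. Jensen's inequality gives
$$W_G(x)\ge2^{M+|F|-M_F}e^{x(N-|F|)}.$$
Note that $\frac{27}{32}\alpha_1=\ln2$. Using (F1) to pass to other densities, we obtain
$$\liminf_N\Phi_N(x)\ge\bigl[\tfrac14+\ln2-(\alpha_1-\alpha)_+\bigr]\ln2+\tfrac34x .$$
Average this with $\Phi_N\ge\ln2$. Condition (4) holds at $q_0=3/8$ if
$$\tfrac12\bigl[\tfrac54+\ln2-(\alpha_1-\alpha)_+\bigr]\ln2>H(3/8)+\alpha\ln\tfrac{539}{512}.$$
The two sides are $0.6625$ and $0.6617$ at $\alpha=0.79$, and $0.6734$ and $0.6725$ at $\alpha=1$. Their difference is concave in $\alpha$, so the inequality holds on $[0.79,1]$. ∎

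### 2.3. Replica-symmetric mean-field analysis

The next lemma, proved in Appendix A, says that the true system selects fixed points of the RS recursion.

**Lemma 3.** *Let $q(\cdot)$ be a limit curve. At each continuity point $x>0$ there is a fixed point $\mu$ of $T_\lambda$ with $Q(\mu)=q(x)$. These fixed points can be chosen to depend weakly continuously on $x$ over the set of continuity points.*

This alone does not prove Theorem 1. The system might follow one continuous branch while additional fixed points appear elsewhere. The cavity method would then show hysteresis without a true transition. We now exclude this possibility.

For $r\in[0,1]$ put
$$g_r(z)=\frac z{1+rz},\qquad S_\mu(r)=\int g_r\,d\mu,$$
and write $\mu\preceq\nu$ if $S_\mu\le S_\nu$ on $[0,1]$. The function $S_\mu$ determines the moments of $\mu$, so this is a partial order. Since $|\partial_rg_r|\le1$, weak convergence of laws implies uniform convergence of the functions $S_\mu$.

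**Lemma 4.** *If $\mu\preceq\nu$ and $0<\lambda\le\lambda'\le1$, then*
$$S_{T_\lambda\mu}(r)+\tfrac14e^{-c}(\lambda'-\lambda)\le S_{T_{\lambda'}\nu}(r)\qquad(0\le r\le1).$$

*Proof.* As a function of a single input $z$, expression (3) has the form $\zeta\,(v\oplus z)$ with $\zeta,v\in[0,1]$. Direct calculation gives
$$g_r\bigl(\zeta\,(v\oplus z)\bigr)=g_r(\zeta v)+\frac{\zeta(1-v^2)}{(1+r\zeta v)^2}\;g_{v\oplus r\zeta}(z).$$
The coefficient is nonnegative and $v\oplus r\zeta\in[0,1]$. Changing the laws of the inputs from $\mu$ to $\nu$, one at a time, therefore gives $T_\lambda\mu\preceq T_\lambda\nu$.

Raising $\lambda$ to $\lambda'$ cannot decrease (3). On the event $d=0$, which has probability $e^{-c}$, it raises $g_r$ by at least $(\lambda'-\lambda)/4$. ∎

**Lemma 5.** *Let $(\mu_\lambda)_{0<\lambda<1}$ be a weakly continuous family with $T_\lambda\mu_\lambda=\mu_\lambda$, and let $\lambda_0\in(0,1)$.*

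*(a) If $T_{\lambda_0}\nu\preceq\nu$, then $\mu_{\lambda_0}\preceq\nu$.*

*(b) If $\mu_\lambda\to\delta_1$ as $\lambda\uparrow1$, then $\mu_{\lambda_0}$ is the only fixed point of $T_{\lambda_0}$.*

*Proof.* (a) The function $D(\lambda)=\min_r[S_\nu(r)-S_{\mu_\lambda}(r)]$ is continuous. It is positive for small $\lambda$, because $S_{\mu_\lambda}\le\lambda$ and $S_\nu\ge S_{T_{\lambda_0}\nu}\ge\lambda_0e^{-c}/2$. Suppose $D(\lambda)=0$ for some $\lambda<\lambda_0$. Then $\mu_\lambda\preceq\nu$, and Lemma 4 gives
$$S_{\mu_\lambda}+\tfrac14e^{-c}(\lambda_0-\lambda)\le S_{T_{\lambda_0}\nu}\le S_\nu .$$
This says $D(\lambda)>0$, a contradiction. Hence $D(\lambda_0)\ge0$.

(b) Let $\nu$ be a fixed point of $T_{\lambda_0}$. It is supported on $[0,\lambda_0]$, so $\tilde D(\lambda)=\min_r[S_{\mu_\lambda}(r)-S_\nu(r)]$ is positive for $\lambda$ near $1$. As in (a), Lemma 4 shows that $\tilde D$ has no zero in $(\lambda_0,1)$. Thus $\nu\preceq\mu_{\lambda_0}$. Together with (a), this gives $\nu=\mu_{\lambda_0}$. ∎

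*Proof of Theorem 1.* The map $(\lambda,\mu)\mapsto T_\lambda\mu$ is weakly continuous and increasing in the usual stochastic order. Iterating from $\delta_0$ and from $\delta_1$ gives a least and a greatest fixed point.

If the fixed point is unique for every $x>0$, compactness shows that it depends continuously on $x$. By Lemma 3, each limit curve equals the corresponding value of $Q$ on a dense set. By monotonicity it does so everywhere. Hence $q_N$ converges to this continuous function.

Conversely, suppose some limit curve is continuous on $(0,\infty)$. Lemma 3 supplies a continuous family of fixed points $\mu_\lambda$. By Lemma 1, $Q(\mu_\lambda)\to0$ as $\lambda\uparrow1$, which means $\mu_\lambda\to\delta_1$. Lemma 5(b) then gives uniqueness at every $x>0$. ∎

### 2.4. Location of the threshold

We prove the two halves of Theorem 3 separately.

**Absence of a jump.** By Theorem 1 it suffices to show that the least and greatest fixed points coincide. Couple them as $z^-\le z^+$, and put
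$$z(\xi)=(1-\xi)z^-+\xi z^+\quad(0\le\xi\le1),\qquad\bar z(\xi)=\mathbb Ez(\xi),\qquad\Delta=\bar z(1)-\bar z(0).$$
With independent copies $z_j$ of $z(\xi)$, set $v=z_2\oplus\dots\oplus z_{K-1}$ and $\bar w(\xi)=\mathbb E(z_1\oplus v)$. Taking the mean of (3) gives
$$\bar z=\lambda e^{-c(1-\bar w)}\qquad\text{at }\xi=0\text{ and }\xi=1.\tag{6}$$
In particular $\lambda e^{-c}\le\bar z(\xi)\le\lambda<1$ for all $\xi$.

We have $(\ln\bar z)'=\Delta/\bar z$. Since $\partial_z(z\oplus v)\le1-v^2$, we also have $\bar w'\le(K-1)\Delta\,[1-(\mathbb Ev)^2]$. Integrating over $\xi$ and comparing with (6), we see that $\Delta=0$ provided that
$$\Lambda:=c(K-1)\,\bar z\,[1-(\mathbb Ev)^2]<1\qquad\text{for all }\xi .$$
The inequality $1-z\oplus z'\le(1-z)(1-z')$ gives $1-\mathbb Ev\le(1-\bar z)^{K-2}$. Hence
$$\Lambda<2c(K-1)\,\bar z(1-\bar z)^{K-2}\le2c\Bigl(\frac{K-2}{K-1}\Bigr)^{K-2}\le c.\tag{7}$$
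This settles the case $c\le1$.

Now let $c\le c_*-\varepsilon$ and put $y=K\bar z$. The first bound in (7) gives $\Lambda\le2c_*ye^{-y/3}$, which is below $1$ when $y$ exceeds an absolute constant $y_1$. If $y\le y_1$, then $z_j\le\lambda\le e^{c_*}y_1/K$. The sum $\sum_{j=2}^{K-1}z_j$ then has mean $y-O(1/K)$ and variance $O(1/K)$. Moreover,
$$v=\tanh\sum_{j=2}^{K-1}\operatorname{artanh}z_j\ \ge\ \tanh\sum_{j=2}^{K-1}z_j .$$
So $\mathbb Ev\ge\tanh y-O(K^{-1/2})$, and for large $K$
$$\Lambda\le\frac{cy}{\cosh^2y}+O(K^{-1/2})\le\frac c{c_*}+O(K^{-1/2})<1 .$$

**Existence of a barrier.** We need a lower bound that matches $U$ at large $K$. It comes from a Hamilton–Jacobi comparison of the kind introduced in [15].

**Lemma 6.** *Let $\theta=1$, $x_0>0$ and $h(q)=\ln\bigl(1+e^{-K(1-q)/\tanh x_0}\bigr)$. For all $x\ge x_0$ and $q\in[0,1]$,*
$$\liminf_N\Phi_N(x)\ge H(q)+xq+\alpha h(q).$$

*Proof.* Let $\Psi(\alpha,x)$ be the mean of $\phi_G(x)$ when the number of constraints is $\mathrm{Poisson}(\alpha N)$. By (F1), it differs from $\Phi_N(x)$ by $O(N^{-1/2})$. For $x\ge x_0$ we have $\ln m_i\ge-(1-m_i)/\tanh x_0$. The function $t\mapsto\ln(1+e^t)$ is convex and increasing. So, for a new random constraint $a$,
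$$\partial_\alpha\Psi=\mathbb E\ln(1+\langle\tau_{\partial a}\rangle)\ge\mathbb E\ln\Bigl(1+\prod_{i\in\partial a}m_i\Bigr)\ge h(\partial_x\Psi).$$
Follow the line $x(t)=x+(\alpha-t)h'(q)$ for $0\le t\le\alpha$, which stays in $[x_0,\infty)$. By convexity of $h$,
$$\frac d{dt}\Psi(t,x(t))\ge h(\partial_x\Psi)-h'(q)\,\partial_x\Psi\ge h(q)-qh'(q).$$
Integrate this, using $\Psi(0,x(0))=\ln(2\cosh x(0))\ge H(q)+qx(0)$. ∎

By Theorem 2 we may restrict to $c\in[c_*+\varepsilon,13/4]$. Define
$$f_c(y)=y-y\ln y+c\ln(1+e^{-2y}),\qquad f_c''(y)=-\frac1y+\frac c{\cosh^2y}.$$
Let $y_*$ minimize $\cosh^2(y)/y$. At $c=c_*+\varepsilon$ we have $f_c''(y_*)>0$. So there are $y_\pm>0$ with midpoint $y_*$ such that
$$\tfrac12\bigl[f_c(y_-)+f_c(y_+)\bigr]-f_c(y_*)>0.\tag{8}$$
The left side increases with $c$, because $\ln(1+e^{-2y})$ is convex.

Take $x_0=\frac14\ln K$ and $q_0=1-2y_*/K$. For fixed $y$ and $q=1-2y/K$, both $KU(q)$ and $K[H(q)+\alpha h(q)]$ equal $y\ln K+f_c(y)+o(1)$ as $K\to\infty$, uniformly in $c$. Average Lemma 6 over $y=y_\pm$. The terms $y\ln K$ cancel against the one in $KU(q_0)$. Thus (8) gives (4) on $x\ge x_0$ for large $K$.

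For large $K$ we also have $\tanh x_0<q_0$, so $\ln(2\cosh x)-xq_0$ decreases on $[0,x_0]$. On that interval (5) gives
$$\Phi_N(x)-xq_0\ge\ln(1+K^{-1/2}),$$
which exceeds $U(q_0)=O(\ln K/K)$. So (4) holds for all $x\ge0$, and Lemma 2 completes the proof of Theorem 3. ∎

### 2.5. Summary for K-XORSAT

For every $K\ge3$,
$$\frac1K\le\alpha_{cm}(K)\le\alpha_+(K)<\alpha_d(K),\qquad\text{and}\qquad\frac{\alpha_{cm}(K)}{\alpha_d(K)}\sim\frac{c_*}{\ln K}\quad(K\to\infty).$$
By Theorem 1, $\alpha_{cm}(K)$ is exactly the infimum of the densities at which the RS recursion has several fixed points at some positive field. The computations of [1, 2] are therefore numerical estimates of the true threshold, and replica symmetry breaking does not shift it. They give $K\alpha_{cm}\approx1.85$ and $2.02$ for $K=3$ and $4$, to be compared with the limit $2.2334$.

## 3. The random K-body spin glass at positive temperature

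Consider two copies of the spin glass with energy $E(\sigma)=-\sum_aJ_a\sigma_{\partial a}$, at inverse temperature $\beta$ and coupled by the field $x$. When the constraints are linearly independent, the signs $\sigma^1_{\partial a}$ of a uniform configuration $\sigma^1$ are independent and uniform. For fixed $\tau$, therefore,
$$\sum_{\sigma^1}e^{-\beta E(\sigma^1)-\beta E(\sigma^1\tau)}=2^N\prod_a\cosh\bigl(\beta(1+\tau_{\partial a})\bigr)=2^N(\cosh\beta)^{2M}\prod_a(1+\theta\tau_{\partial a}),$$
where $\theta=\tanh^2\beta$. Whp the overlap of the two copies is thus described exactly by (2), and Theorem 1 applies at every temperature.

The barriers of section 2 also survive at low temperature. Indeed, replacing $\theta=1$ by $\theta<1$ lowers $\Phi_N$ by at most $\alpha\ln\frac2{1+\theta}$, so (4) persists for $\theta$ near $1$.

Following [16], we define the dynamical transition as the onset of reconstruction on the limiting tree. In this tree each spin has $\mathrm{Poisson}(c)$ child constraints, each with a uniform sign and $K-1$ new spins. The root spin is uniform, and new spins are drawn with weight $1+J_a\sigma_{\partial a}\tanh\beta$. Let $R_\ell$ be the mean square of the posterior mean of the root, given the signed tree and the spins at depth $\ell$. Reconstruction means $R_\ell\not\to0$.

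**Theorem 4.** *Let $K\ge3$ and $\alpha_d<\alpha<\alpha_s$, and define $\beta_0$ by $\alpha\tanh^2\beta_0=\alpha_d$. Reconstruction is impossible for $\beta<\beta_0$. There is $\beta_1<\beta_0$ such that the overlap jumps for every $\beta>\beta_1$.*

*Proof.* The first claim is an erasure comparison of a known type [17], which we include for completeness. One child constraint gives the root the posterior mean $V=J_a\tanh\beta\prod_{j=1}^{K-1}X_j$, where the $X_j$ are independent depth-$\ell$ posterior means. This variable is symmetric, and $\mathbb EV^2=\theta R_\ell^{K-1}$.

Two conditionally independent observations with posterior means $V$ and $V'$ combine to $V\oplus V'$. Their joint law has density $1+VV'$ with respect to the product law. Using $1/(1+t)\ge1-t$ and symmetry,
$$\mathbb E\bigl[1-(V\oplus V')^2\bigr]=\mathbb E_{\rm prod}\frac{(1-V^2)(1-V'^2)}{1+VV'}\ge(1-\mathbb EV^2)(1-\mathbb EV'^2).$$
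Hence $R_{\ell+1}\le1-\exp(-c\theta R_\ell^{K-1})$. By (1), $R_\ell\to0$ when $\alpha\theta<\alpha_d$.

For the second claim, first take $\theta=\theta_0:=\alpha_d/\alpha$. Let $u$ be the minimizer in (1), so that $e^{-c\theta_0u^{K-1}}=1-u$. Put $\nu=u\delta_0+(1-u)\delta_1$. Then $T_1\nu$ is the law of $\kappa^n$ with $n\sim\mathrm{Poisson}(cu^{K-1})$. For $r\in[0,1]$,
$$(1+r)\,g_r(\kappa^n)\le\frac{2\kappa^n}{1+\kappa^n}=\frac{2(1-\theta_0)^n}{(1+\theta_0)^n+(1-\theta_0)^n}\le(1-\theta_0)^n .$$
The mean of the right side is $1-u=(1+r)S_\nu(r)$. Thus $T_1\nu\preceq\nu$.

By Lemma 1, fix $x>0$ with $\limsup_Nq_N(x)<u$ for all $\theta$, and put $\lambda=e^{-2x}$. At $\theta_0$, Lemma 4 gives
$$S_{T_\lambda\nu}\le S_\nu-\tfrac14e^{-c}(1-\lambda).$$
The left side is nonincreasing in $\theta$, and it is continuous in $\theta$ uniformly in $r$. So there is $\theta_1<\theta_0$ such that $T_\lambda\nu\preceq\nu$ for all $\theta>\theta_1$.

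Suppose that for such a $\theta$ some limit curve $q(\cdot)$ were continuous. Lemmas 3 and 5(a) would give $\mu_\lambda\preceq\nu$, and hence
$$q(x)=1-2S_{\mu_\lambda}(1)\ge1-2S_\nu(1)=u .$$
This contradicts the choice of $x$. ∎

The jump is therefore present on a nonempty interval of temperatures above the dynamical transition. This establishes the ordering conjectured in [1, 2] for this model at densities $\alpha_d<\alpha<\alpha_s$.

## 4. Outlook

For fixed $K$, Theorem 1 decides at each density whether the overlap jumps, in terms of the recursion (3). We have not shown that the densities with a jump form a single interval. Nor have we shown that a barrier accompanies every jump. Theorems 2 and 3 confine both questions to the range $1/K<\alpha<\alpha_+(K)$, and to a window of width $o(1/K)$ when $K$ is large. We also do not certify the digits of the numerical thresholds in [1, 2].

The replica symmetry breaking found in [1] concerns solutions at a prescribed overlap. Our proof of replica symmetry concerns a prescribed field, and it does not determine $s(q)$ inside a jump. Random $K$-SAT, and the spin glass above $\alpha_s$, lack the reduction to the ferromagnet (2) and need other methods.

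## Appendix A. The cavity equation

We prove Lemma 3. Deriving cavity equations from asymptotic independence is standard [18]. The main additional point is that the empirical law $\rho_{G,x}$ of the values $z_i=(1-m_i)/(1+m_i)$ is self-averaging.

**Step 1: the limiting laws.** Pass to a further subsequence along which $\Phi_N\to\Phi$ locally uniformly and $\mathbb E\rho_{G,x}$ converges for all rational $x>0$. At the continuity points of $q$ we have $\Phi'=q$.

By (F1), the laws $\mathbb E\rho_{G,x}$ are stochastically ordered in $x$, and $Q(\mathbb E\rho_{G,x})=q_N(x)$. Since $|dz/dm|\le2$, the Wasserstein distance between two ordered laws is at most twice the difference of their $Q$-values. Hence, at every continuity point $x$, $\mathbb E\rho_{G,x}$ converges to a law $\mu$ with $Q(\mu)=q(x)$. These laws depend continuously on $x$ over such points. Fix one such $x$ from now on.

**Step 2: stability under few changes.** By (F2), choose $\varepsilon_N\to0$ such that whp $\sup_{[0,2x]}|\phi_G-\Phi|\le\varepsilon_N$. Call such a $G$ typical.

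Let $G'$ arise from a typical $G$ by adding and deleting at most $2N^{2/3}$ constraints in total. By (F1), $\phi_{G'}\to\Phi$ uniformly on $[0,2x]$. By (F3), uniformly over these choices,
$$\langle\bar\tau\rangle_{G'}\to q(x),\qquad\operatorname{Var}_{G'}(\bar\tau)\to0.\tag{A.1}$$
The same holds for $G''$, which consists of $G$ together with the added constraints. Its magnetizations dominate those of both $G$ and $G'$. Therefore
$$\frac1N\sum_i|m_i(G)-m_i(G')|\le2\langle\bar\tau\rangle_{G''}-\langle\bar\tau\rangle_G-\langle\bar\tau\rangle_{G'}\to0.\tag{A.2}$$

**Step 3: self-averaging.** Let $f$ be Lipschitz, put $Y(G)=\int f\,d\rho_{G,x}$, and let $y_N$ be a median of $Y$. The sets $\{Y\le y_N\}$ and $\{Y\ge y_N\}$ each have probability at least $1/2$. By the bounded differences inequality, whp $G$ lies within $N^{2/3}$ constraint replacements of each set. Then (A.2) gives $Y(G)-y_N\to0$ in probability. Together with Step 1, this shows that $\rho_{G,x}\to\mu$ in probability.

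**Step 4: factorization.** For any set $A$, every term in the following sum is nonnegative by (F1):
$$\frac1N\sum_j\bigl(\langle\tau_A\tau_j\rangle-\langle\tau_A\rangle m_j\bigr)=\operatorname{Cov}(\tau_A,\bar\tau)\le\sqrt{\operatorname{Var}\bar\tau}.$$
By induction, for independent uniform indices $j_1,\dots,j_k$,
$$\mathbb E_{j_1,\dots,j_k}\Bigl|\langle\tau_{j_1}\cdots\tau_{j_k}\rangle-\prod_lm_{j_l}\Bigr|\le k\sqrt{\operatorname{Var}\bar\tau}.\tag{A.3}$$

**Step 5: removing one spin.** Delete the $d$ constraints that contain spin $N$, and call the result $G^-$. The number $d$ converges in law to $\mathrm{Poisson}(c)$. Given $G^-$ and $d$, the remaining members of the deleted constraints form independent uniform $(K-1)$-subsets $A_1,\dots,A_d$ of $\{1,\dots,N-1\}$. We have the exact identity
$$z_N(G)=\lambda\,\frac{\bigl\langle\prod_b(1-\theta\tau_{A_b})\bigr\rangle_{G^-}}{\bigl\langle\prod_b(1+\theta\tau_{A_b})\bigr\rangle_{G^-}},$$
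and the denominator is at least $1$ by (F1). Expand both products, and apply (A.1) and (A.3) to $G^-$. Up to an error that vanishes in probability,
$$z_N(G)=\lambda\prod_{b=1}^d\frac{1-\theta\prod_{j\in A_b}m_j(G^-)}{1+\theta\prod_{j\in A_b}m_j(G^-)}.$$
By (A.2) and Step 3, the corresponding values $z_j(G^-)$ are asymptotically independent with law $\mu$. So the right side converges in law to $T_\lambda\mu$. By exchangeability, the left side has law $\mathbb E\rho_{G,x}$, which converges to $\mu$. Hence $T_\lambda\mu=\mu$. ∎
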